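\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\let\eps=\varepsilon

\title{Maximum and minimum degree conditions for trees:\\ a short proof without regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Besomi, Pavez-Sign\'e and Stein proved that, for $\alpha\in[0,\frac13)$, a large dense graph whose minimum and maximum degree asymptotically exceed $(1+\alpha)\frac k2$ and $2(1-\alpha)k$ contains every $k$-edge tree of maximum degree at most $k^{1/67}$. We give a short proof that uses neither the regularity lemma nor any earlier embedding theorem. The only outside tool is Chernoff's bound. The proof allows trees of maximum degree $k^{1/60}$, and its threshold for $k$ is polynomial in the inverse of the error parameter.
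\end{abstract}

\section{Introduction}

Which assumptions on the degrees of a graph force it to contain every tree with $k$ edges? We recall the answers that bear on this note.

\paragraph{Minimum degree.}
Minimum degree $k$ suffices, because the tree can then be embedded greedily, each vertex after its parent. Disjoint copies of $K_k$ show that $k-1$ does not.

\paragraph{Average degree.}
Erd\H os and S\'os conjectured that average degree above $k-1$ suffices. A proof was found in 2026 by the AI model GPT-6 Astra; see~\cite{RS,Wood}. This does not cover the graphs considered below, whose average degree can be close to $\frac k2$.

\paragraph{Maximum and minimum degree.}
Havet, Reed, Stein and Wood~\cite{HRSW} suggested that a single vertex of large degree can make up for a minimum degree below $k$. Besomi, Pavez-Sign\'e and Stein proposed the following trade-off.

\begin{conjecture}[\cite{BPS2}]\label{conj}
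For $\alpha\in[0,\frac13)$, every tree with $k$ edges embeds in every graph $G$ with $\delta(G)\ge(1+\alpha)\frac k2$ and $\Delta(G)\ge2(1-\alpha)k$.
\end{conjecture}

Hyde and Reed~\cite{HR} showed that the exact statement fails at $\alpha=0$. For each fixed $\alpha>0$, Pokrovskiy, Versteegen and Williams~\cite{PVW} proved it for large trees of constant maximum degree, by a reduction to dense graphs and the tools of Besomi, Pavez-Sign\'e and Stein. Davoodi, Piguet, \v Rada and Sanhueza-Matamala~\cite{DPRS} embed all trees in dense graphs of minimum degree $(1+\eta)\frac k2$, but they need linearly many vertices of degree $(1+\eta)k$.

The main result of~\cite{BPS2} is the following approximate form of Conjecture~\ref{conj}, stated there with $\frac1{67}$ in place of $\frac1{60}$.

\begin{theorem}\label{main}
For every $\delta\in(0,1)$ there is $k_0$ with the following property. Let $k\ge k_0$, let $n\ge k\ge\delta n$, and let $\alpha\in[0,\frac13)$. If $G$ is an $n$-vertex graph with
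\[
\delta(G)\ge(1+\delta)(1+\alpha)\frac k2\qquad\text{and}\qquad\Delta(G)\ge2(1+\delta)(1-\alpha)k,
\]
then $G$ contains every $k$-edge tree $T$ with $\Delta(T)\le k^{1/60}$.
\end{theorem}

The proof in~\cite{BPS2}, the only one we know of, applies the regularity lemma and passes through a structure theorem for graphs not containing $T$. Most of its work lies in the embedding lemma~\cite[Lemma~7.3]{BPS1}, which takes up the bulk of the companion paper.

\paragraph{New proof.}
We prove Theorem~\ref{main} from scratch. Three things make the argument short.

First, a direct cleaning of the host graph replaces regularity (Section~\ref{sec:host}). After a few edges and vertices are deleted, the first levels of a small tree can be routed from one end of a short walk to a dense subgraph at the other end. We can then reason about walks and components of an ordinary subgraph of $G$.

Second, we need no matchings and never fill a non-bipartite component (Section~\ref{sec:forests}). If the minimum degree is $d$, two greedy strategies between them embed about $\min\{2d,\frac{d+q}2\}$ vertices in such a component of order $q$. This is just enough when $\alpha\le\frac13$.

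Third, in the bipartite case we cut $T$ at a centroid of its larger colour class (Section~\ref{sec:proof}). This one choice replaces both the balanced colouring result of~\cite{BPS1} and the final case analysis of~\cite{BPS2}.

The overall plan is that of~\cite{BPS1,BPS2}: map a cutvertex of $T$ to a vertex $x$ of maximum degree, distribute the branches among the components that $x$ sees, and embed them in small pieces joined along short paths. The grouping of branches into three forests is from~\cite{BPS1}, and our last case split, by whether one branch is heavy, is modelled on~\cite{BPS2}. Cutting trees into small pieces goes back at least to~\cite{AKS}, and dense subgraphs serve in place of regular pairs in~\cite{LKS}. We also use dependent random choice (see~\cite{FS}), a random reservoir as in~\cite{RRS}, and the usual argument bounding diameter by minimum degree (see~\cite{EPPT}).

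\section{Preparing the host graph}\label{sec:host}

Throughout, $\delta\in(0,1)$ is fixed, $k$ is large in terms of $\delta$, and the constants in asymptotic notation depend only on $\delta$. We set
\[
\eps:=\frac{\delta}{20},\qquad \Delta:=k^{1/60},\qquad h:=k^{0.91},\qquad r:=\lceil k^{0.01}\rceil .
\]
We write $|G|$ for the order of a graph $G$. Level $j$ of a rooted tree or forest consists of the vertices at distance $j$ from their root. Call a graph $G$ \emph{admissible} if $k\le|G|\le k/\delta$ and $\delta(G)\ge\frac k2$.

\begin{lemma}\label{lem:cover}
The vertex set of an admissible graph $G$ can be covered by sets $K_1,\dots,K_r$ such that any two vertices of the same $K_i$, distinct or not, have at least $k^{0.95}$ common neighbours.
\end{lemma}

\begin{proof}
Let $n:=|G|$. For each $i$, let $K_i$ be the common neighbourhood of $50$ uniformly random vertices, all choices being independent. A given vertex lies in $K_i$ with probability at least $(\delta/2)^{50}$. A given pair with fewer than $k^{0.95}$ common neighbours lies in $K_i$ with probability at most $(k^{0.95}/n)^{50}\le k^{-2.5}$. So the construction fails with probability at most
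\[
n\big(1-(\delta/2)^{50}\big)^r+rn^2k^{-2.5}=o(1).\qedhere
\]
\end{proof}

For vertex sets $A,B$ of a graph $H$, not necessarily disjoint, let $e(A,B)$ be the number of pairs $(u,v)\in A\times B$ with $uv\in E(H)$. We call $(A,B)$ \emph{dense} if $e(A,B)\ge\eps^2k^2/2$. The next lemma is our substitute for regularity.

\begin{lemma}\label{lem:connect}
Every admissible graph $G$ has a set $Z\subseteq V(G)$ and a subgraph $H\subseteq G-Z$ with $|H|\ge|G|-2\eps k$ and $\delta(H)\ge\delta(G)-3\eps k$ for which the following holds.

Let $u\in V(H)$, and let $(A,B)$ be a dense pair in $H$ such that every vertex of $A$ is joined to $u$ by a walk of length $22$ in $H$. Let $P$ be a rooted tree and let $Z'\subseteq Z$, with $|P|,|Z'|\le h$. Then $P$ embeds in $G$ with its root at $u$, levels $1,\dots,23$ in $Z\setminus Z'$, levels $24,26,\dots$ in $A$, and levels $25,27,\dots$ in $B$.
\end{lemma}

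\begin{proof}
Let $n:=|G|$ and take $K_1,\dots,K_r$ from Lemma~\ref{lem:cover}. Put $R_i^0:=K_i$, and for $0\le j\le21$ let $R_i^{j+1}$ be the set of vertices with at least $k^{0.95}$ neighbours in $R_i^j$. Call an edge \emph{bad} if it can be written as $vw$ with $w\in R_i^j$ and $v\notin R_i^{j+1}$, for some $i$ and some $j\le21$. Each choice of $v,i,j$ accounts for fewer than $k^{0.95}$ bad edges. So there are at most $22rnk^{0.95}=o(k^2)$ bad edges, and only $o(k)$ vertices lie in more than $\eps k$ of them.

Put each vertex into $Z$ independently with probability $\delta\eps$. By Markov's inequality, $|Z|\le\frac32\eps k$ with probability at least $\frac13$. By Chernoff's bound~\cite[Theorem~2.1]{JLR}, a binomial variable with mean $\mu$ is at most $\mu/2$ with probability at most $e^{-\mu/8}$. A union bound over $O(k^2)$ sets therefore lets us fix $Z$ with $|Z|\le\frac32\eps k$ such that
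\begin{equation}\label{eq:Z}
\parbox{0.82\linewidth}{every set of the form $N_G(v)\cap N_G(w)$ or $N_G(v)\cap R_i^j$ that has at least $k^{0.95}$ elements has $\Omega(k^{0.95})$ elements in $Z$.}
\end{equation}
Obtain $H$ from $G$ by deleting $Z$, the vertices in more than $\eps k$ bad edges, and all bad edges. The bounds on $|H|$ and $\delta(H)$ follow. As $H$ has no bad edges, induction on $j\le22$ shows that
\begin{equation}\label{eq:walk}
\text{every walk of length $j$ in $H$ that starts in $K_i$ ends in $R_i^j$.}
\end{equation}

Now let $u,A,B,P,Z'$ be given, and put $c:=\delta\eps^2/4$. Repeatedly remove from $A$ a vertex with fewer than $ck$ neighbours in $B$, or from $B$ a vertex with fewer than $ck$ neighbours in $A$. In total this lowers $e(A,B)$ by less than $2nck\le\eps^2k^2/2$. So we end with non-empty sets $A'\subseteq A$ and $B'\subseteq B$ such that every vertex of either set has at least $ck$ neighbours in the other. Choose $i$ so that $A'':=A'\cap K_i$ has at least $|A'|/r=\Omega(k^{0.99})$ elements. Then $u\in R_i^{22}$, by~\eqref{eq:walk}.

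Let $M$ be the set of vertices of $Z$ with at least $2h$ neighbours in $A''$, and consider any $v\in K_i$. By Lemma~\ref{lem:cover} and~\eqref{eq:Z}, there are $\Omega(|A''|k^{0.95})=\Omega(k^{1.94})$ walks $vyw$ in $G$ with $y\in Z$ and $w\in A''$. At most $2hn=O(k^{1.91})$ of them have $y\notin M$, and each $y$ is the middle vertex of at most $n$ of them. Hence $v$ has $\Omega(k^{0.94})$ neighbours in $M$.

Together with~\eqref{eq:Z}, this shows that in the sequence
\[
\{u\},\ \ R_i^{21}\cap Z,\ \ R_i^{20}\cap Z,\ \dots,\ R_i^{0}\cap Z,\ \ M,\ \ A',\ B',\ A',\ B',\ \dots
\]
every vertex of each set has at least $2h$ neighbours in the next set. Embed the levels $0,1,2,\dots$ of $P$ greedily into these sets in turn, avoiding $Z'$. This is possible because fewer than $|P|+|Z'|\le2h$ vertices are ever forbidden.
\end{proof}

\section{Embedding forests}\label{sec:forests}

In this section, $F$ is a rooted forest with at most $k+1$ vertices, at most $\Delta$ components, and maximum degree at most $\Delta$. We first cut it into trees to which Lemma~\ref{lem:connect} applies.

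\begin{lemma}\label{lem:pieces}
The forest $F$ is the union of a sequence of subtrees, called \emph{pieces}, each rooted at its vertex nearest to a root of $F$, such that
\begin{enumerate}[(i)]
\item the root of each piece is a root of $F$ or lies on one of the levels $24,48,\dots$ of an earlier piece, and none of its other vertices lies in an earlier piece;
\item each piece has at most $h$ vertices; and
\item the levels $1,\dots,23$ of all pieces together contain at most $h$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
As long as some vertex on a level divisible by $24$ has at least $\sqrt k$ proper descendants, take a deepest such vertex $v$. Make $v$ and its descendants a piece, and delete the proper descendants of $v$ from the forest. When the process stops, make each remaining component a piece. Listing the pieces in reverse order gives~(i).

There are at most $(k+1)/\sqrt k+\Delta=O(\sqrt k)$ pieces. Each has $O(\Delta^{24})=O(k^{0.4})$ vertices on its levels $0,\dots,24$, and each vertex on its level $24$ has fewer than $\sqrt k$ proper descendants in it. So the quantities in (ii) and (iii) are both $O(k^{0.9})$.
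\end{proof}

Let $G$, $H$ and $Z$ be as in Lemma~\ref{lem:connect}. From now on, walks, dense pairs and independent sets are taken in $H$, and $N(Q)$ is the set of all vertices with an $H$-neighbour in $Q$. Since $H$ has no isolated vertices, a walk can be lengthened by any even number without changing its ends. Call $Q\subseteq V(H)$ \emph{linked} if any two of its vertices are joined by a walk of length $10$.

\begin{lemma}\label{lem:forest}
Let $d\ge0$ satisfy $\delta(H)\ge d+4\eps k$, let $Q$ be linked, and let the roots of $F$ be mapped injectively into $Q\cup N(Q)$. This map extends to an embedding of $F$ in $G[Q\cup N(Q)\cup Z]$ in each of the following cases.
\begin{enumerate}[(a)]
\item $Q$ is independent, and $F$ has a bipartition $(I,J)$ with $|I|\le|Q|-\eps k$ and $|J|\le d$ such that the roots in $I$ are mapped to $Q$ and the roots in $J$ to $N(Q)$.
\item $Q$ is not independent, and $|F|\le d+s$ and $|Q|\ge d+2s+4\eps k$ for some $s\in[0,d]$.
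\end{enumerate}
\end{lemma}

\begin{proof}
We embed the pieces of Lemma~\ref{lem:pieces} in order. At each step, let $U\subseteq V(H)$ and $Z'\subseteq Z$ be the sets of vertices used so far, the images of all roots of $F$ included. We apply Lemma~\ref{lem:connect} to the next piece, with a dense pair $(A,B)$ of subsets of $(Q\cup N(Q))\setminus U$. By Lemma~\ref{lem:pieces}, we always have $|Z'|\le h$, and the root of the next piece is already embedded at some $u\in Q\cup N(Q)$. So we only have to choose $(A,B)$ at each step and check the condition on walks.

Call $W\subseteq Q$ \emph{sparse} if $(W,W)$ is not dense. If $W$ is sparse and
\begin{equation}\label{eq:room}
|W\setminus U|\ge\eps k\qquad\text{and}\qquad|U\setminus W|\le d+\eps k,
\end{equation}
then the pair
\begin{equation}\label{eq:pair}
\big(W\setminus U,\ N(Q)\setminus(W\cup U)\big)
\end{equation}
is dense, since it spans at least $|W\setminus U|\,(\delta(H)-|U\setminus W|)-e(W,W)\ge\eps^2k^2/2$ edges.

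\medskip\noindent(a) Take $W:=Q$. Use the pair~\eqref{eq:pair} if $u\in Q$, and its reverse if $u\in N(Q)$. Then $I$ is mapped into $Q\cup Z$ and $J$ into $N(Q)\cup Z$, so~\eqref{eq:room} holds throughout. The condition on walks holds because $Q$ is linked, and hence any two vertices of $N(Q)$ are joined by a walk of length $12$.

\medskip\noindent(b) By passing through an edge inside $Q$, we can join any vertex of $Q$ to any vertex of $N(Q)$ by a walk of length $10+1+10+1=22$. So any two vertices of $Q\cup N(Q)$ are joined by a walk of length $22$, and the condition on walks is automatic.

We always have $|Q\setminus U|\ge s+2\eps k$. Thus, if $Q$ has no sparse subset of size $\lceil s+2\eps k\rceil$, we can take $A=B=Q\setminus U$ at every step. Otherwise, let $W$ be such a subset. We save $W$ for the end, and work in two phases.

The first phase lasts as long as at most $d-s$ vertices of $F$ are embedded. During it, $|W\cup U|\le d+3\eps k$. So $A:=Q\setminus(W\cup U)$ has at least $\eps k$ vertices, each with at least $\eps k$ neighbours in $B:=N(Q)\setminus(W\cup U)$, and we use this dense pair. When the phase ends, at most $d-s+h$ vertices are embedded and at most $2s$ remain. The only vertices embedded in $W$ are roots of $F$.

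In the second phase we use the pair~\eqref{eq:pair} or its reverse. Reversing the pair swaps the numbers of vertices that the piece puts into $W$ and into $V(H)\setminus W$. Always send the larger number to the set that has so far received fewer vertices in this phase. Then the two totals never differ by more than $h$, so each is at most $s+h$. Therefore $|W\setminus U|\ge2\eps k-h-\Delta$ and $|U\setminus W|\le d+2h$, and~\eqref{eq:room} holds throughout.
\end{proof}

\section{The proof of Theorem~\ref{main}}\label{sec:proof}

We need one more standard fact about trees.

\begin{lemma}\label{lem:centroid}
For every non-empty set $L$ of vertices of a tree $T$, there is a vertex $z$ such that each component of $T-z$ contains at most $|L|/2$ vertices of $L$.
\end{lemma}

\begin{proof}
Root $T$, and let $z$ be a deepest vertex whose subtree contains more than half of $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
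Set
\[
t:=|T|=k+1,\qquad p:=\alpha t,\qquad a:=t-p,\qquad d:=\frac{t+p}2 .
\]
Since $0\le p\le t/3$, we have
\begin{equation}\label{eq:numbers}
\frac t2\le d\le\frac{2t}3,\qquad 2a\ge2t-d,\qquad a\ge\frac{4t}3-d .
\end{equation}
Let $x$ be a vertex of maximum degree. Then $\deg(x)\ge2a+20\eps k$ and $\delta(G-x)\ge d+7\eps k$, so $G-x$ is admissible. Apply Lemma~\ref{lem:connect} to $G-x$ to obtain $H$ and $Z$. We have $\delta(H)\ge d+4\eps k$, and $x$ has at least $2a+18\eps k$ neighbours in $V(H)$.

If some linked set $Q$ has at least $2t-d+4\eps k$ vertices, root $T$ in its larger colour class and map the root into $Q$. Then $T$ embeds by Lemma~\ref{lem:forest}(a), or by Lemma~\ref{lem:forest}(b) with $s=t-d$. So we may assume that
\begin{equation}\label{eq:small}
\text{every linked set has fewer than $2t-d+4\eps k$ vertices.}
\end{equation}

A \emph{side} of $H$ is a non-bipartite component, or one of the two colour classes of a bipartite component. Any two vertices of a side are joined by an even walk. We claim that every side is linked. If not, some shortest even walk $v_0v_1v_2\dots$ between two vertices has length more than $10$. The $H$-neighbourhoods of $v_0$, $v_4$ and $v_8$ are pairwise disjoint, as a common neighbour would give a shorter even walk. Their union is linked and has at least $3d+12\eps k$ vertices. Since $3d\ge2t-d$, this contradicts~\eqref{eq:small}.

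Say that $x$ \emph{sees} a side if it has at least $\Delta$ neighbours in it. Each side has at least $k/2$ vertices, so there are at most $2/\delta$ sides. Hence the sides seen by $x$ contain at least $2a+8\eps k$ vertices in total. By~\eqref{eq:numbers} and~\eqref{eq:small}, $x$ sees at least two sides.

We now describe how we use $x$. We map a vertex $z$ of $T$ to $x$, and root each component of $T-z$ at its neighbour of $z$. To \emph{send} a component to a side $X$ seen by $x$ means to map its root to an unused neighbour of $x$ in $X$. This is always possible, as $\deg_T(z)\le\Delta$. The even levels of the component are then \emph{destined} for $X$, and its odd levels for the side $N(X)$. The \emph{load} of a side is the number of vertices destined for it. Since $\delta(H)>d$,
\begin{equation}\label{eq:greedy}
\parbox{0.82\linewidth}{if every side of a component $C$ of $H$ has load at most $d$, then the trees sent to $C$ can be embedded greedily in $C$.}
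\end{equation}
We will use Lemma~\ref{lem:forest} for at most one component of $H$ and~\eqref{eq:greedy} for the others, so the embeddings will be disjoint.

For the first two cases, take $z$ from Lemma~\ref{lem:centroid} with $L=V(T)$. Start with each component of $T-z$ in its own group, and merge the two smallest groups as long as there are at least four. This splits $T-z$ into three forests, possibly empty, with
\[
t/2\ge|F_1|\ge|F_2|\ge|F_3|.
\]

\medskip\noindent\textbf{Case 1:} $x$ sees at least three sides.\medskip

Fix three such sides. If they lie in different components of $H$, send one forest to each. Otherwise, two of them are the sides $X,Y$ of a bipartite component, and the third lies in another component. Send $F_1$ to the third side. Send each of $F_2,F_3$ to $X$ or to $Y$, in such a way that at least half of $F_2$ is destined for $X$ and at least half of $F_3$ for $Y$. The loads of $X$ and $Y$ are then at most $|F_2|+|F_3|/2$ and $|F_3|+|F_2|/2$. Both are at most $(|F_1|+|F_2|+|F_3|)/2$. In either situation all loads are at most $t/2\le d$, and~\eqref{eq:greedy} embeds $T$.

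\medskip
From now on $x$ sees exactly two sides $X$ and $X'$, and we may assume that $|X|\ge a+4\eps k$.

\medskip\noindent\textbf{Case 2:} $X$ is not independent.\medskip

Here $X$ is a whole component of $H$, so $X'$ lies in another. Send $F_1$ to $X'$ and embed it by~\eqref{eq:greedy}. Send $F_2\cup F_3$, which has at most $2t/3$ vertices, to $X$. By~\eqref{eq:numbers}, Lemma~\ref{lem:forest}(b) embeds it, with $Q=X$ and $s=2t/3-d$.

\medskip\noindent\textbf{Case 3:} $X$ is independent.\medskip

Let $Y:=N(X)$. Either $X'=Y$, or $X'$ lies in another component of $H$. Let $L$ and $S$ be the colour classes of $T$, with $|L|\ge|S|$. If $|S|\ge p$, then $|L|\le a$ and $|S|\le d$, so Lemma~\ref{lem:forest}(a) with $Q=X$ embeds all of $T$. Assume therefore that $|S|<p$. By Lemma~\ref{lem:forest}(a) and~\eqref{eq:greedy}, it is enough to arrange that $X$ has load at most $a$ and every other side has load at most $d$.

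For a subforest $F$ of $T$, write $\ell(F):=|V(F)\cap L|$ and $\sigma(F):=|V(F)\cap S|$. This time, choose $z$ by applying Lemma~\ref{lem:centroid} to the colour class $L$.

Suppose first that some component $D$ of $T-z$ has $\ell(D)\ge p$. The edge between $z$ and $D$ has one end $z'$ in $S$. We map $z'$, rather than $z$, to $x$. Then $D-z'$ is a union of components of $T-z'$. Send these to $X'$ and all others to $X$. All roots lie in $L$, so the vertices of $L$ inside $D$ are destined for $X'$, and the other vertices of $L$ for $X$. Thus $X$ has load at most $t-\ell(D)\le a$, and every other side has load at most
\[
|S|+\ell(D)\le|S|+\frac{|L|}2=\frac{t+|S|}2\le d .
\]

Otherwise, every component $D$ of $T-z$ has $\ell(D)<p$ and $\sigma(D)<p$. We distribute the components one at a time between two forests $F$ and $F'$, keeping track of
\[
q:=\ell(F)+\sigma(F')\qquad\text{and}\qquad q':=\sigma(F)+\ell(F').
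\]
Adding $D$ changes $q-q'$ by $\pm(\ell(D)-\sigma(D))$, with a sign of our choice, so we can maintain $|q-q'|\le p$. Since $q+q'<t$, we end with $q,q'\le d$. By symmetry we may assume that $\sigma(F')\le\sigma(F)$, and then $|F'|\le q'\le d$.

Map $z$ to $x$, send $F$ to $X$, and send $F'$ to $X'$. All roots lie in the same colour class of $T$. So if $X'=Y$, the loads of $X$ and $Y$ are $q$ and $q'$, in some order. If $X'\ne Y$, they are $\ell(F)\le q$ and $\sigma(F)\le q'$, in some order, and the component containing $X'$ receives $|F'|\le d$ vertices. Either way all loads are at most $d\le a$, which completes the proof.
\end{proof}

\section{Concluding remarks}

\subsection{The size of $k_0$}

All implicit constants above are bounded by powers of $2/\delta$. Every appeal to $k$ being large either compares two different fixed powers of $k$ or bounds a polynomial in $k$ by $\exp(\Omega(k^{0.01}))$. Hence one can take $k_0=(2/\delta)^C$ for an absolute constant $C$. In particular, for large $k$, Theorem~\ref{main} holds with $\delta=k^{-c}$ for a small absolute constant $c>0$.

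\subsection{Limits of the method}

Lemma~\ref{lem:pieces} needs the first $24$ levels of every piece to be small. A new idea would thus be required for trees of nearly linear maximum degree. Also, Lemma~\ref{lem:forest}(b) is weaker than what regularity and matchings give in a non-bipartite component. For this reason we do not recover the structure theorem~\cite[Theorem~1.4]{BPS2}, which our proof of Theorem~\ref{main} does not need.

\begin{thebibliography}{99}

\bibitem{AKS} M.~Ajtai, J.~Koml\'os and E.~Szemer\'edi, On a conjecture of Loebl, in \emph{Graph Theory, Combinatorics, and Algorithms} (Kalamazoo, 1992), Wiley, 1995, 1135--1146.

\bibitem{BPS1} G.~Besomi, M.~Pavez-Sign\'e and M.~Stein, Degree conditions for embedding trees, \emph{SIAM J. Discrete Math.} 33 (2019), 1521--1555; arXiv:1805.07338.

\bibitem{BPS2} G.~Besomi, M.~Pavez-Sign\'e and M.~Stein, Maximum and minimum degree conditions for embedding trees, \emph{SIAM J. Discrete Math.} 34 (2020), 2108--2123; arXiv:1808.09934.

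\bibitem{DPRS} A.~Davoodi, D.~Piguet, H.~\v Rada and N.~Sanhueza-Matamala, The asymptotic version of the Erd\H os--S\'os conjecture and beyond, arXiv:2603.17755.

\bibitem{EPPT} P.~Erd\H os, J.~Pach, R.~Pollack and Z.~Tuza, Radius, diameter, and minimum degree, \emph{J. Combin. Theory Ser. B} 47 (1989), 73--79.

\bibitem{FS} J.~Fox and B.~Sudakov, Dependent random choice, \emph{Random Structures Algorithms} 38 (2011), 68--99.

\bibitem{HRSW} F.~Havet, B.~Reed, M.~Stein and D.~R.~Wood, A variant of the Erd\H os--S\'os conjecture, \emph{J. Graph Theory} 94 (2020), 131--158.

\bibitem{LKS} J.~Hladk\'y, J.~Koml\'os, D.~Piguet, M.~Simonovits, M.~Stein and E.~Szemer\'edi, The approximate Loebl--Koml\'os--S\'os conjecture, arXiv:1211.3050.

\bibitem{HR} J.~Hyde and B.~Reed, Graphs of minimum degree at least $\lfloor d/2\rfloor$ and large enough maximum degree embed every tree with $d$ vertices, \emph{Procedia Comput. Sci.} 223 (2023), 217--222.

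\bibitem{JLR} S.~Janson, T.~\L uczak and A.~Ruci\'nski, \emph{Random Graphs}, Wiley, 2000.

\bibitem{PVW} A.~Pokrovskiy, L.~Versteegen and E.~Williams, Embedding trees using minimum and maximum degree conditions, arXiv:2512.16799.

\bibitem{RS} O.~Riordan and A.~Scott, A short proof of the Erd\H os--S\'os conjecture, arXiv:2609.15893.

\bibitem{RRS} V.~R\"odl, A.~Ruci\'nski and E.~Szemer\'edi, A Dirac-type theorem for 3-uniform hypergraphs, \emph{Combin. Probab. Comput.} 15 (2006), 229--251.

\bibitem{Wood} D.~R.~Wood, The Erd\H os--S\'os theorem, arXiv:2609.17877.

\end{thebibliography}

\end{document}
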